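\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{On edge intersection graphs of paths\\ with few bends versus many bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bend number of a graph is the least $k$ for which it is the edge intersection graph of grid paths with at most $k$ bends each. Deciding whether it is at most $k$ is known to be NP-complete for every $k\ge1$. We show that for every fixed $k\ge5$ it is NP-hard even to distinguish bend number at most 5 from bend number greater than $k$. Thus, unless P=NP, no polynomially recognizable class lies between 5-bend graphs and $k$-bend graphs. Analogous statements hold for monotonic paths, unaligned polylines, the interval number and the dimension of posets.

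We also show that the bend number of an $n$-vertex graph is NP-hard to approximate within $n^{1-\varepsilon}$, for every $\varepsilon>0$.
\end{abstract}

\section{Introduction}

In an {\em EPG-representation} of a graph, introduced by Golumbic {\em et al.} \cite{GLS}, the vertices are paths in the square grid, and adjacency means sharing a grid edge. Every graph has such a representation. A graph is a {\em $k$-bend graph} if $k$ bends per path suffice, and the least such $k$ is its {\em bend number} $b(G)$.

The 0-bend graphs are the interval graphs, which are easy to recognize \cite{BL}. Recognition was shown to be NP-complete for $k=1$ by Heldt {\em et al.} \cite{HKU} and for $k=2$ by Pergel and Rz\k{a}\.zewski \cite{PR}, who asked about larger $k$. Very recently Sun {\em et al.} \cite{SXY} proved NP-completeness for every fixed $k\ge3$. The corresponding result for the closely related $d$-interval graphs, $d\ge2$, is due to West and Shmoys \cite{WS}.

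The theorem of \cite{PR} has a stronger {\em sandwich} form: every class that contains the monotonic 2-bend graphs and is contained in the 2-bend graphs is NP-hard to recognize. However, none of these results excludes an algorithm which, given a $k$-bend graph, finds a representation with $f(k)$ bends for some function $f$. For example, all graphs built in the hardness proof for 2-bend graphs are 3-degenerate, so they can be drawn with 5 bends \cite{HKU} whether or not the encoded formula is satisfiable.

In this paper we exclude such algorithms for every $f$, unless P=NP. For every fixed $k\ge5$ we prove that it is NP-hard to distinguish 5-bend graphs from graphs that are not $k$-bend graphs. So not only the class of $k$-bend graphs is hard to recognize, but every class sandwiched between the 5-bend and the $k$-bend graphs. Our negative instances even have large interval number. Hence one reduction also handles monotonic paths, unaligned polylines and polylines with prescribed slopes. On the way we obtain the same kind of gap for the dimension of posets.

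We then consider graphs whose bend number may grow with the number $n$ of vertices. Here we show that the trivial approximation ratio $n$ cannot be improved to $n^{1-\varepsilon}$.

The first result starts from the recently proved hardness of coloring 3-colorable graphs with a constant number of colors \cite{FMW,OAI}. We do not know whether the constant 5 is optimal, and the result does not imply the known ones for $k\le4$.

Section \ref{sec:prelim} collects definitions and tools. Section \ref{sec:main} contains the main reduction and its consequences for sandwiching. The $n^{1-\varepsilon}$ bound is proved in Section \ref{sec:many}, and Section \ref{sec:end} lists open questions.

\section{Preliminaries}\label{sec:prelim}

An EPG-representation is {\em monotonic} if every path can be traversed moving only right and up. In an {\em unaligned} representation \cite{PR} the vertices are arbitrary polylines, adjacent when they overlap in a segment of positive length.

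A {\em $d$-interval} is a nonempty union of at most $d$ bounded closed intervals of the real line. The {\em interval number} $i(G)$ is the least $d$ for which $G$ is a {\em $d$-interval graph}, i.e., an intersection graph of $d$-intervals. A {\em $d$-track graph} is a union of $d$ interval graphs. Every unaligned $k$-bend graph is a $(k+1)$-interval graph: shorten all segments slightly, and place the used parts of their supporting lines one after another. In particular, as observed in \cite{HKU},
\begin{equation}\label{eq:ib}
i(G)\le b(G)+1.
\end{equation}

A bipartite graph with classes $U,W$ is a {\em chain graph} if the neighborhoods of the vertices of $U$ are linearly ordered by inclusion. Equivalently, there are functions $f\colon W\to\mathbb R$ and $g\colon U\to\mathbb R$ such that $uw$ is an edge exactly when $f(w)>g(u)$. Deleting vertices and adding isolated vertices preserve this property. For a bipartite graph $H$, let $\ch(H)$ be the least number of chain subgraphs covering its edges. Yannakakis \cite{Yan} used this parameter to show that computing the dimension of a poset is NP-hard.

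Our digraphs have no loops, and $N^+(z)$ is the set of out-neighbors of $z$. A digraph is {\em $K$-dicolorable} if its vertices can be colored with $K$ colors so that no directed cycle is monochromatic.

The next theorem was obtained by Fei {\em et al.} \cite{FMW} from their theorem on 4-to-1 games, through the reductions of \cite{GS,KOWZ}. A different proof is given in \cite{OAI}. Both \cite{FMW} and \cite{OAI} are preprints.

\begin{theorem}[\cite{FMW,OAI}]\label{thm:agc}
For every fixed $c\ge3$ it is NP-hard to distinguish 3-colorable graphs from graphs that are not $c$-colorable.
\end{theorem}

A set of points {\em pierces} a family of sets if it meets each of them. Alon \cite{Alon} proved that a finite family of $d$-intervals without $\nu+1$ pairwise disjoint members can be pierced by $2d^2\nu$ points. We use this in the following form.

\begin{lemma}\label{lem:pierce}
Let $\mathcal A,\mathcal B$ be finite families of $d$-intervals such that every member of $\mathcal A$ meets every member of $\mathcal B$. Then one of the families can be pierced by $2d^3$ points.
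\end{lemma}

\begin{proof}
By Alon's theorem we may assume that $\mathcal A$ has $d+1$ pairwise disjoint members. Each member of $\mathcal B$ has an interval meeting two of them, so it contains the right endpoint of one of their intervals. There are at most $d(d+1)\le2d^3$ such endpoints.
\end{proof}

We also need a standard consequence of pairwise independence.

\begin{lemma}\label{lem:hash}
Given a set $V$ of size $n\ge1$ and an integer $\ell\ge1$, one can construct, in time polynomial in $n$ and $\ell$, a nonempty set $\Omega$ and a set $\mathcal H$ of maps $\Omega\to V$ with the following property. For every $X\subseteq\Omega$ with $|X|\ge|\Omega|/\ell$, some $h\in\mathcal H$ satisfies $h(X)=V$.
\end{lemma}

\begin{proof}
Take a prime $p$ with $n\le p\le2n$, a surjection $\pi\colon\mathbb F_p\to V$, and an integer $m$ with $\ell p^2<p^m\le\ell p^3$. Let $\Omega=\mathbb F_p^m$, and let $\mathcal H$ consist of the maps $\pi\circ\lambda$, where $\lambda$ is one of the $p^{m+1}$ affine maps $\Omega\to\mathbb F_p$.

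The values of a random $\lambda$ are uniform and pairwise independent. For $y\in\mathbb F_p$, the number of $\omega\in X$ with $\lambda(\omega)=y$ therefore has mean $|X|/p$ and variance at most $|X|/p$. By Chebyshev's inequality it is zero with probability at most $p/|X|<1/p$. Summing over $y$, we see that some $\lambda$ maps $X$ onto $\mathbb F_p$.
\end{proof}

\section{5-bend graphs versus $k$-bend graphs}\label{sec:main}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
For every fixed $d\ge1$ there is a polynomial-time reduction which maps a {\sc 3-Sat} formula to a co-bipartite graph $G$, so that
\begin{enumerate}[(i)]
\item if the formula is satisfiable, then $b(G)\le5$,
\item otherwise $i(G)>d$.
\end{enumerate}
In particular, for every fixed $k\ge5$ it is NP-hard to distinguish 5-bend graphs from graphs that are not $k$-bend graphs.
\end{theorem}

The last sentence follows from \eqref{eq:ib} with $d=k+1$. The reduction has three steps. We turn the gap of Theorem \ref{thm:agc} into a gap of 2 versus $K$ for dicoloring, then into a gap of 4 versus $K$ for covering by chain graphs, and finally into the gap of Theorem \ref{thm:main}.

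\subsection{From three colors to two acyclic sets}

The first step adds backward arcs to an iterated arc graph. Coloring by sets of colors, as at the end of the proof, is the classical argument for arc graphs \cite{HE}. It was applied to the hardness of coloring by Krokhin {\em et al.} \cite{KOWZ}.

\begin{lemma}\label{lem:digraph}
Given a graph $F$, one can construct in polynomial time a digraph $D$ such that
\begin{enumerate}[(a)]
\item if $F$ is 3-colorable, then $D$ is 2-dicolorable,
\item if $D$ is $K$-dicolorable, then $\chi(F)\le2^{2^{2K}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $V(F)$ linearly. The vertices of $D$ are the triples $(u,v,w)$ with $u<v<w$ and $uv,vw\in E(F)$. Between these triples we put all {\em forward} arcs $(u,v,w)\to(v,w,x)$ and all {\em backward} arcs $(w,x,y)\to(u,v,w)$.

(a) Let $\varphi\colon V(F)\to\{1,2,3\}$ be a proper coloring. Color $(u,v,w)$ by the sign of $\varphi(v)-\varphi(u)$. A monochromatic path with two forward arcs would give four strictly monotone values of $\varphi$, which is impossible. So a monochromatic cycle splits into pieces, each being a backward arc, or a forward arc followed by a backward arc. The last entry of the triple decreases along a backward arc. It also decreases along a piece of the second kind, which leads from $(u,v,w)$ to a triple ending with $v$. Hence there is no monochromatic cycle.

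(b) Fix a $K$-dicoloring. Label each triple by its color and by one bit, which tells whether it has a forward arc to a triple of the same color. If the ends of a forward arc had equal labels, there would be a monochromatic path $(u,v,w)\to(v,w,x)\to(w,x,y)$. A backward arc closes this path to a cycle. So the ends of every forward arc have different labels.

For an edge $uv$ with $u<v$, let $\Phi(uv)$ be the set of labels of the triples $(u,v,\cdot)$. The label of $(u,v,w)$ belongs to $\Phi(uv)\setminus\Phi(vw)$, so $\Phi(uv)\ne\Phi(vw)$. Let $\Psi(u)=\{\Phi(uv): uv\in E(F),\ u<v\}$. For an edge $uv$ with $u<v$ we get $\Phi(uv)\in\Psi(u)\setminus\Psi(v)$. Thus $\Psi$ is a proper coloring of $F$ with at most $2^{2^{2K}}$ colors.
\end{proof}

The advantage of two acyclic sets is that they fit into one linear order. If $D$ is 2-dicolorable, then $V(D)$ can be ordered so that
\begin{equation}\label{eq:extreme}
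\text{every vertex $z$ is below all of $N^+(z)$ or above all of $N^+(z)$.}
\end{equation}
Indeed, put the first color class below the second. Order the first class so that its arcs go up, and the second so that its arcs go down.

\subsection{From acyclic sets to chain graphs}

We now describe an intersection pattern of vertical segments and axis-parallel rectangles. The pattern will be computed from $D$ alone, while drawing it will use an order satisfying \eqref{eq:extreme}.

A {\em scheme} $S$ consists of finite sets of {\em columns}, {\em segments} and {\em rectangles}. Each segment lies in one column, and each rectangle {\em spans} a nonempty set of columns. For some pairs of a segment $w$ and a rectangle $u$ spanning its column, it is declared that $w$ {\em meets} $u$. Let $H(S)$ be the bipartite graph whose edges are all rectangle--segment pairs that do not meet.

A {\em drawing} of $S$ consists of a linear order of the columns and a bounded closed interval $I(x)$ for every segment and rectangle $x$, which we think of as its vertical extent. We require two conditions:
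\begin{itemize}
\item every rectangle spans consecutive columns,
\item whenever $u$ spans the column of $w$, they meet if and only if $I(w)\cap I(u)\ne\emptyset$.
\end{itemize}
If $S$ has a drawing, then $\ch(H(S))\le4$. Indeed, $uw$ is an edge exactly when the column of $w$ precedes all columns spanned by $u$, or follows all of them, or $I(w)$ is below $I(u)$, or $I(w)$ is above $I(u)$. Each of these four conditions defines a chain graph.

For the lower bound we need a notion suited to induction. A {\em demand} of a column $c$ is an edge $uw$ of $H(S)$ such that $w$ lies in $c$ and $u$ spans $c$. A {\em $(q,j)$-cover} of $S$ consists of chain subgraphs $T_1,\dots,T_q$ of $H(S)$ and, for each column, a {\em list} of at most $j$ indices. Every demand of a column must belong to some $T_i$ with $i$ in the list of that column. If $\ch(H(S))\le K$, then $S$ has a $(K,K)$-cover.

\begin{lemma}\label{lem:scheme}
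Fix integers $0\le j\le K$. Given a digraph $D$ with $n\ge1$ vertices and an integer $q\ge1$, one can construct, in time polynomial in $n$ and $q$, a scheme $S(j,q)$ such that
\begin{enumerate}[(a)]
\item if $D$ is 2-dicolorable, then $S(j,q)$ has a drawing,
\item if $D$ is not $K$-dicolorable, then $S(j,q)$ has no $(q,j)$-cover.
\end{enumerate}
\end{lemma}

The scheme contains many copies of a scheme for $j-1$, placed in separate rows. A monochromatic cycle of $D$ will make one index of a list useless in one of these rows. Losing a color at each level is familiar from recursive constructions of large chromatic number; see Pach and Tardos \cite{PT} for such constructions with rectangles.

\begin{proof}
We use induction on $j$, for all $q$ at once. The scheme $S(0,q)$ has one column, one segment and one rectangle, which do not meet. It has a drawing. It also has a demand, and hence no $(q,0)$-cover.

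Let $j\ge1$ and $V=V(D)$. There are at most $\ell=(q+1)^j$ possible lists. Take $\Omega$ and $\mathcal H$ from Lemma \ref{lem:hash} for this $\ell$. We call the pairs $(h,v)\in\mathcal H\times V$ {\em rows}. Put
\[
q'=q\,|\mathcal H|\,n\qquad\text{and}\qquad S'=S(j-1,q').
\]

\noindent\textbf{Construction.}
The columns of $S=S(j,q)$ are the pairs $(c,\omega)$, where $c$ is a column of $S'$ and $\omega\in\Omega$. For every rectangle $u$ of $S'$ and every row $(h,v)$ we create a rectangle $u^{h,v}$. It spans $(c,\omega)$ if and only if $u$ spans $c$. Next, for every column $(c,\omega)$ and every $h\in\mathcal H$ we create
\begin{itemize}
\item a segment $w^{\omega,h,v}$ in $(c,\omega)$, for every segment $w$ of $S'$ lying in $c$ and every $v\in N^+(h(\omega))$,
\item a segment $s(c,\omega,h)$ in $(c,\omega)$,
\item a rectangle $r(c,\omega,h)$ spanning only $(c,\omega)$.
\end{itemize}
The following pairs meet, and no others:
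\begin{enumerate}[(M1)]
\item $w^{\omega,h,v}$ and $u^{h,v}$, whenever $w$ meets $u$ in $S'$,
\item $s(c,\omega,h)$ and $u^{h,h(\omega)}$, whenever $u$ spans $c$,
\item $w^{\omega,h,v}$ and $r(c,\omega,h)$, whenever $w$ lies in $c$.
\end{enumerate}
As $j$ is fixed, $|\Omega|$, $|\mathcal H|$ and $q'$ are polynomial in $n$ and $q$. By induction, so is the time of the construction.

\medskip
\noindent\textbf{Proof of (a).}
Take a drawing of $S'$, an order of $V$ satisfying \eqref{eq:extreme}, and arbitrary orders of $\Omega$ and $\mathcal H$. Order the columns $(c,\omega)$ lexicographically. Then every rectangle spans consecutive columns. Choose pairwise disjoint closed intervals $J_{h,v}$ of positive length, arranged in the lexicographic order of the rows $(h,v)$.

Place a scaled copy of the intervals of $S'$ inside each $J_{h,v}$. Let $I(u^{h,v})$ and $I(w^{\omega,h,v})$ be the copies of $I(u)$ and $I(w)$ placed there. Let $I(s(c,\omega,h))=J_{h,h(\omega)}$. Among the segments whose column is spanned by $u^{h,v}$, the interval $I(u^{h,v})$ now intersects the intervals of exactly those given by (M1) and (M2).

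Finally, put $z=h(\omega)$, and let $I(r(c,\omega,h))$ be the convex hull of the intervals $J_{h,v}$ with $v\in N^+(z)$. If $N^+(z)=\emptyset$, take any interval disjoint from those of all rows. The chosen interval contains every $I(w^{\omega,h,v})$. It misses $J_{h,z}$ by \eqref{eq:extreme}, and it misses all $J_{h',v}$ with $h'\ne h$. This accounts for all segments in the column $(c,\omega)$ and agrees with (M3).

\medskip
\noindent\textbf{Proof of (b).}
Suppose that $S$ has a $(q,j)$-cover with chain graphs $T_1,\dots,T_q$.

\begin{clm}\label{clm:lose}
For every column $c$ of $S'$ there are $\omega_c\in\Omega$, a row $(h_c,v_c)$ with $v_c\in N^+(h_c(\omega_c))$, and a set $\Lambda_c$ of at most $j-1$ indices with the following property. For every demand $uw$ of $c$, the pair $u^{h_c,v_c}w^{\omega_c,h_c,v_c}$ is an edge of some $T_i$ with $i\in\Lambda_c$.
\end{clm}

At least $|\Omega|/\ell$ of the columns $(c,\omega)$ have the same list $\Lambda$. By Lemma \ref{lem:hash} there is $h\in\mathcal H$ such that for every $z\in V$ we can choose a column $(c,\omega_z)$ with list $\Lambda$ and $h(\omega_z)=z$. Write $s_z=s(c,\omega_z,h)$ and $r_z=r(c,\omega_z,h)$.

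The pair $r_zs_z$ is a demand of $(c,\omega_z)$. Color $z$ by an index $i\in\Lambda$ with $r_zs_z\in E(T_i)$. Since $|\Lambda|\le K$, the digraph $D$ has a monochromatic directed cycle, say of color $t$. Let $f,g$ be functions defining $T_t$. The value $f(s_z)$ cannot decrease along every arc of the cycle, so the cycle has an arc $z\to v$ with $f(s_z)\le f(s_v)$.

Let $uw$ be any demand of $c$. The segment $w^{\omega_z,h,v}$ meets $r_z$ by (M3), and $s_v$ meets $u^{h,v}$ by (M2). Neither pair is an edge of $T_t$, whereas $r_zs_z$ is. Therefore
\[
f(w^{\omega_z,h,v})\le g(r_z)<f(s_z)\le f(s_v)\le g(u^{h,v}).
\]
So $u^{h,v}w^{\omega_z,h,v}$ is not an edge of $T_t$. But it is a demand of $(c,\omega_z)$, and hence it belongs to some $T_i$ with $i\in\Lambda\setminus\{t\}$. This proves the claim, with $\omega_c=\omega_z$, $(h_c,v_c)=(h,v)$ and $\Lambda_c=\Lambda\setminus\{t\}$.

\medskip
For every $i\le q$ and every row $(h,v)$, define a graph $T'_{i,h,v}$ on the rectangles and segments of $S'$. A pair $uw$, with $w$ lying in $c$, is its edge if $(h_c,v_c)=(h,v)$ and $u^{h,v}w^{\omega_c,h,v}\in E(T_i)$. Up to isolated vertices, this is a copy of an induced subgraph of $T_i$, so it is a chain graph. By (M1) it is a subgraph of $H(S')$.

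There are $q'$ such graphs. Give the column $c$ the list $\{(i,h_c,v_c):i\in\Lambda_c\}$. By Claim \ref{clm:lose} we obtain a $(q',j-1)$-cover of $S'$, contrary to the induction hypothesis.
\end{proof}

\subsection{From chain graphs to paths}

We first encode a bipartite graph by a poset. The construction is the standard one relating chain covers to order dimension (see Ganter and Wille \cite{GW}), and we include its short proof.

\begin{lemma}\label{lem:poset}
Given a bipartite graph $H$ with classes $U,W$, one can construct in polynomial time a strict partial order $\prec$ on $P=U\cup W$ such that
\begin{enumerate}[(a)]
\item for $u\in U$ and $w\in W$, we have $w\prec u$ if and only if $uw\notin E(H)$,
\item if $\ch(H)\le4$, then $\prec$ is the intersection of four linear orders.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in U$ let $Q(u)$ be the set of its non-neighbors in $W$. For $w\in W$ let $Q(w)$ be the intersection of $W$ and all sets $Q(u)$, $u\in U$, that contain $w$. List the elements of $P$, starting with those of $W$. Put $y\prec x$ if $Q(y)\subsetneq Q(x)$, or if $Q(y)=Q(x)$ and $y$ is listed before $x$. Then $w\prec u$ is equivalent to $Q(w)\subseteq Q(u)$, and thus to $w\in Q(u)$. This proves (a).

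Let $f_t,g_t$, $t=1,\dots,4$, define chain subgraphs covering $H$. Put $F_t(x)=\max\{f_t(w):w\in Q(x)\}$, where $\max\emptyset=-\infty$. Each $Q(u)$ is defined by the inequalities $f_t(w)\le g_t(u)$. Hence every $Q(x)$ is defined by upper bounds on $f_1,\dots,f_4$, and so
\[
Q(x)=\{w\in W: f_t(w)\le F_t(x)\text{ for all }t\}.
\]
Consequently $Q(y)\subseteq Q(x)$ if and only if $F_t(y)\le F_t(x)$ for all $t$. For each $t$ sort $P$ by $F_t$, breaking ties by one fixed linear extension of $\prec$. The intersection of these four orders is $\prec$.
\end{proof}

Now we take a lexicographic power of this poset. The power is still described by four linear orders. On the other hand, if $\ch(H)$ is large, then each of its levels will use up another interval.

\begin{lemma}\label{lem:paths}
Fix $d\ge1$. Given a nonempty bipartite graph $H$, one can construct in polynomial time a co-bipartite graph $G$ such that
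\begin{enumerate}[(a)]
\item if $\ch(H)\le4$, then $b(G)\le5$,
\item if $\ch(H)>16d^4$, then $i(G)>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(P,\prec)$ be given by Lemma \ref{lem:poset}, and let $L=2d+1$. The graph $G$ consists of two cliques $A=\{a_x:x\in P^L\}$ and $B=\{b_x:x\in P^L\}$ and some edges between them. We join $a_x$ to $b_y$ if $x\ne y$ and $y_i\not\prec x_i$, where $i$ is the first position in which the words $x,y$ differ.

\medskip
\noindent\textbf{Proof of (a).}
Extend the four linear orders of $P$ lexicographically to $P^L$. Then $a_xb_y$ is an edge exactly when $y$ is greater than $x$ in at least one of them. Let $\rho_t(x)\in\{1,\dots,|P|^L\}$ be the position of $x$ in the $t$-th order, counted from the greatest word. Put $M=2|P|^L+2$, and write $\alpha_t=2\rho_t(x)$ and $\beta_t=2\rho_t(y)+1$. These numbers lie strictly between $0$ and $M$, and
\begin{equation}\label{eq:adj}
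a_xb_y\in E(G)\iff\alpha_t>\beta_t\text{ for some }t\in\{1,2,3,4\}.
\end{equation}
Represent $a_x$ by the 5-bend path through the points
\[
(\alpha_1,0),\ (0,0),\ (0,\alpha_2),\ (M-\alpha_3,\alpha_2),\ (M-\alpha_3,M),\ (M,M),\ (M,M-\alpha_4),
\]
and $b_y$ by the 5-bend path through the points
\[
(\beta_1,0),\ (M,0),\ (M,M-\beta_4),\ (M-\beta_3,M-\beta_4),\ (M-\beta_3,M),\ (0,M),\ (0,\beta_2).
\]
All paths of $A$ share a grid edge at $(0,0)$, and all paths of $B$ share one at $(M,0)$.

Number the bottom, left, top and right side of the square $[0,M]^2$ by $1,2,3,4$. On side $t$, the path of $a_x$ covers length $\alpha_t$ from one end, and the path of $b_y$ covers length $M-\beta_t$ from the other end. They overlap there exactly when $\alpha_t>\beta_t$. Inside the square, the paths of $A$ use even grid lines and those of $B$ use odd ones. By \eqref{eq:adj}, this is a representation of $G$.

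\medskip
\noindent\textbf{Proof of (b).}
Suppose that $\ch(H)>16d^4$, and that $G$ is represented with at most $d$ intervals per vertex. For a word $\sigma$ of length at most $L$, let $A(\sigma)$ and $B(\sigma)$ be the sets of vertices of $A$ and $B$ whose index starts with $\sigma$. Given a finite set $Z\subseteq\mathbb R$, call an interval {\em free} if it contains no point of $Z$.

\begin{clm}\label{clm:free}
If $|\sigma|<L$ and $|Z|\le4d^4$, then there are $u\in U$ and $w\in W$ such that for all $a\in A(\sigma u)$ and $b\in B(\sigma w)$, a free interval of $a$ meets a free interval of $b$.
\end{clm}

Let $X_u$ be the union of all intervals of the vertices in $A(\sigma u)$, and let $Y_w$ be the union of all intervals of the vertices in $B(\sigma w)$. By Lemma \ref{lem:poset}(a), the sets $A(\sigma u)$ and $B(\sigma w)$ are completely adjacent if $uw\in E(H)$, and completely non-adjacent otherwise. So $X_u$ meets $Y_w$ if and only if $uw\in E(H)$.

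Fix $z\in Z$. For each $u$ with $z\in X_u$, let $[z,e_u]$ be the longest interval starting at $z$ and contained in $X_u$. Join $u$ to all $w$ for which $Y_w$ meets $[z,e_u]$. These intervals are nested, so we obtain a chain subgraph of $H$. We obtain three more by exchanging left with right, and the sets $X_u$ with the sets $Y_w$.

Over all $z\in Z$ this gives at most $16d^4$ chain subgraphs, so some edge $uw$ of $H$ is in none of them. Then every interval of a vertex of $A(\sigma u)$ that meets $Y_w$ is free, and so is every interval of a vertex of $B(\sigma w)$ that meets $X_u$. Since the two sets of vertices are completely adjacent, the claim follows.

\medskip
Let the {\em weight} of $(\sigma,Z)$ be the largest number of free intervals of a vertex of $A(\sigma)$, plus the largest number of free intervals of a vertex of $B(\sigma)$. Neither summand grows when we extend $\sigma$ or enlarge $Z$. We start with the empty word and $Z=\emptyset$, where the weight is at most $2d$, and repeat the following step.

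Take $u,w$ from Claim \ref{clm:free}. For each vertex of $A(\sigma u)$ and of $B(\sigma w)$ form the union of its free intervals, and apply Lemma \ref{lem:pierce} to the two resulting families. Add the at most $2d^3$ piercing points to $Z$. Replace $\sigma$ by $\sigma u$ if the first family is pierced, and by $\sigma w$ otherwise. Every vertex of the pierced family loses a free interval, so the weight drops by at least one.

After $j\le2d$ steps we have $|\sigma|=j<L$ and $|Z|\le2d^3j\le4d^4$, so another step is possible. After $2d+1$ steps the weight is negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $K=16d^4$ and $c=2^{2^{2K}}$. Theorem \ref{thm:agc} gives a graph $F$ which is 3-colorable if the formula is satisfiable, and not $c$-colorable otherwise. Let $D$ be the digraph of Lemma \ref{lem:digraph}, with an isolated vertex added if it is empty. Let $H=H(S(K,K))$ be obtained from Lemma \ref{lem:scheme}, and let $G$ be obtained from $H$ by Lemma \ref{lem:paths}. For fixed $d$ this takes polynomial time.

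If the formula is satisfiable, then $D$ is 2-dicolorable and $S(K,K)$ has a drawing. Hence $\ch(H)\le4$ and $b(G)\le5$. Otherwise $D$ is not $K$-dicolorable and $S(K,K)$ has no $(K,K)$-cover. Hence $\ch(H)>K$ and $i(G)>d$.
\end{proof}

\subsection{Sandwiching and more slopes}

The positive instances can be redrawn in several ways. Let $\mathcal G$ be the class of co-bipartite graphs which are at the same time 5-bend, monotonic 6-bend, unaligned 4-bend, 3-interval and 4-track graphs.

\begin{corollary}\label{cor:sandwich}
Every class of graphs that contains $\mathcal G$ and has bounded interval number is NP-hard to recognize. In particular, this holds for
\begin{enumerate}[(i)]
\item $k$-bend graphs, for $k\ge5$,
\item monotonic $k$-bend graphs, for $k\ge6$,
\item unaligned $k$-bend graphs, for $k\ge4$,
\item graphs representable by $k$-bend polylines whose slopes belong to a prescribed set of size at least two, for $k\ge5$.
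\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to show that the graph $G$ of Lemma \ref{lem:paths}(a) belongs to $\mathcal G$.

Each path leaves two arcs on the boundary of the square, and these arcs determine all adjacencies. Cutting the boundary at $(0,0)$ gives a 3-interval representation.

Next, replace the two segments of each path that cross the interior of the square by one straight segment. The new segments have positive slope for $A$ and negative slope for $B$. So we obtain an unaligned 4-bend representation.

Finally, put $\alpha'_t=(t-1)M+\alpha_t$ and $\beta'_t=(t-1)M+\beta_t$ for $t=1,\dots,4$, and let $\alpha'_0=0$ and $\beta'_5=4M$. On the horizontal line at height $t$, give $a_x$ the interval $[\alpha'_{t-1},\alpha'_t]$ and $b_y$ the interval $[\beta'_t,\beta'_{t+1}]$. By \eqref{eq:adj} this is a 4-track representation. Join consecutive intervals of each vertex by vertical segments, which lie on even lines for $A$ and on odd lines for $B$. This gives a monotonic 6-bend representation.

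The classes (i)--(iv) have interval number at most $k+1$. For (iv), note that an affine map takes the two axis directions to any two given directions.
\end{proof}

\begin{corollary}
Unless P=NP, there is no function $f$ for which a polynomial-time algorithm finds an EPG-representation of every graph $G$ with at most $f(b(G))$ bends per path.
\end{corollary}

\begin{proof}
Such an algorithm would solve the problem of Theorem \ref{thm:main} for $k=\max\{5,f(0),\dots,f(5)\}$.
\end{proof}

Recall that the {\em dimension} of a poset is the least number of linear orders whose intersection is the given order. Chalermsook {\em et al.} \cite{CLN} showed that it is hard to approximate within $n^{1-\varepsilon}$. Our construction gives a gap for posets of constant dimension.

\begin{corollary}
For every fixed $K\ge4$ it is NP-hard to distinguish posets of dimension at most 4 from posets of dimension greater than $K$.
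\end{corollary}

\begin{proof}
By Theorem \ref{thm:agc} and Lemmas \ref{lem:digraph} and \ref{lem:scheme}, it is NP-hard to distinguish $\ch(H)\le4$ from $\ch(H)>K$. Apply Lemma \ref{lem:poset}. In the first case the dimension is at most 4. If $\prec$ is the intersection of linear orders $<_1,\dots,<_K$, then the chain subgraphs $\{uw:u<_tw\}$ cover $H$. So in the second case the dimension exceeds $K$.
\end{proof}

\section{More bends}\label{sec:many}

The bend number is at most the maximum degree \cite{HKU}, so it can be trivially approximated within the number of vertices. We show that the exponent cannot be improved. The argument is independent of Section \ref{sec:main} and of Theorem \ref{thm:agc}. As in \cite{CLN}, we use a graph power to make polynomial losses negligible.

\begin{theorem}\label{thm:poly}
For every $\varepsilon\in(0,1)$ it is NP-hard to approximate the bend number of an $N$-vertex graph within $N^{1-\varepsilon}$. The same holds for the interval number.
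\end{theorem}

\begin{proof}
We use three known facts.
\begin{itemize}
\item For every $\delta>0$, the chromatic number of an $n$-vertex graph is NP-hard to approximate within $n^{1-\delta}$ (Zuckerman \cite{Zuc}).
\item The chromatic number is at most $1+\ln n$ times the fractional chromatic number (Lov\'asz \cite{Lov}).
\item If the edges of $G$ are covered by $s$ subgraphs, each a disjoint union of cliques, then $b(G)\le s-1$ (Heldt {\em et al.} \cite{HKU}).
\end{itemize}

Fix an integer $m>4/\varepsilon$. Let $F$ be a graph with $n$ vertices and chromatic number $\chi$. Let $R$ be the graph on $V(F)^m$ in which two distinct words are adjacent if their first differing letters are non-adjacent in $F$. Let $G$ consist of two copies of $R$ and all edges between them, so that $N=2n^m$. We claim that
\begin{equation}\label{eq:power}
\frac{\chi^m}{2(1+\ln n)^m}\le i(G)\le b(G)+1\le mn^2\chi^m.
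\end{equation}

For the upper bound, color $F$ optimally and group the words by their sequences of colors. This partitions $R$ into cliques $C_l$, indexed by the residues modulo $\chi^m$. For a residue $j$, the unions of $C_l$ in the first copy with $C_{l+j}$ in the second, over all $l$, are disjoint cliques. These $\chi^m$ subgraphs cover the edges between the copies.

Now fix a position $i\le m$, two distinct non-adjacent vertices $u,v$ of $F$, and a residue $j$. For each word $\sigma$ of length $i-1$ and each $l$, take the words of $C_l$ starting with $\sigma u$ together with the words of $C_{l+j}$ starting with $\sigma v$. Taken in both copies, these sets are disjoint cliques. The resulting subgraphs cover all remaining edges. In total we used at most $(1+m\binom n2)\chi^m\le mn^2\chi^m$ subgraphs.

For the lower bound put $\eta=(1+\ln n)/\chi$. By Lov\'asz's bound and linear programming duality, there is a probability distribution on $V(F)$ in which every independent set has probability at most $\eta$. In the product distribution, every clique of $R$ has probability at most $\eta^m$. This follows by induction on $m$: the first letters of a clique form an independent set of $F$, and its words with a given first letter form a clique of the smaller power.

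Take a $d$-interval representation of $G$, and draw one random vertex from each copy, independently. The two vertices are adjacent, so a left endpoint of an interval of one of them is covered by the other. The vertices of a copy that cover a fixed point form a clique. Hence $1\le2d\eta^m$, which proves \eqref{eq:power}.

Suppose we can compute a number $\beta$ with $b(G)\le\beta\le N^{1-\varepsilon}b(G)$. By \eqref{eq:power},
\[
\chi\le(1+\ln n)(2\beta+2)^{1/m}\le(4m)^{1/m}(1+\ln n)\,n^{1-\varepsilon+2/m}\,\chi.
\]
For large $n$ this approximates $\chi$ within $n^{1-\varepsilon/2}$, which is NP-hard. The computation for $i(G)$ is the same, with $2\beta$ in place of $2\beta+2$.
\end{proof}

\section{Conclusions and open problems}\label{sec:end}

Unless P=NP, knowing that five bends suffice does not allow us to find a representation with any constant number of bends in polynomial time. For zero bends the analogous statement is false. We were not able to decide the four cases in between.

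\begin{problem}
What is the least $c$ such that, for every $k\ge c$, it is NP-hard to distinguish $c$-bend graphs from graphs that are not $k$-bend graphs? In particular, is $c\le2$?
\end{problem}

One way to lower the constant would be to use three chain graphs in place of four. One side of the square in Lemma \ref{lem:paths} would then be unnecessary, and cutting the boundary there would give a 2-interval graph. Such graphs have bend number at most 4 \cite{HKU}.

\begin{problem}
Is it NP-hard, for every fixed $K\ge3$, to distinguish $\ch(H)\le3$ from $\ch(H)>K$?
\end{problem}

The degree of the polynomial in our reduction grows with $k$, so the range between Theorems \ref{thm:main} and \ref{thm:poly} remains open.

\begin{problem}
Given a 5-bend graph on $n$ vertices, can one find in polynomial time a representation with $(\log n)^{O(1)}$ bends per path?
\end{problem}

\end{document}
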